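\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{{\varepsilon}}

\title{Denser $B_h[g]$ sequences in the theorem of Erd\H{o}s and R\'enyi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilistic and the greedy constructions of infinite $B_h[g]$ sequences stop at the exponent $g/(hg+h-1)$. We improve this exponent for every $g$ when $h=2$ or $h=3$, and for every $h$ when $g=2$. In particular we obtain a $B_2[2]$ sequence with $|A\cap[1,x]|\gg x^{\sqrt6-2-\e}$, which is denser than Ruzsa's Sidon sequence.

Finally we combine the same tools at many scales to show that, for every $h$, the exponent $1/h-\e$ is attained with $g\le\exp\big(C_h\sqrt{\log(1/\e)}\big)$.
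\end{abstract}

\section{Introduction}

Let $h\ge2$ and let $A$ be a sequence of positive integers. We denote by $r_{h,A}(n)$ the number of solutions of
$$n=a_1+\cdots+a_h,\qquad a_1\le\cdots\le a_h,\quad a_i\in A,$$
and we call $A$ a $B_h[g]$ sequence when this number never exceeds $g$. The counting function $A(x)=|A\cap[1,x]|$ of such a sequence is $O(x^{1/h})$.

\smallskip

Erd\H{o}s and R\'enyi \cite{ER} for $h=2$, and Vu \cite{Vu} for all $h$, showed that $A(x)\gg x^{1/h-\e}$ is possible for a suitable $g=g_h(\e)$. Cilleruelo, Kiss, Ruzsa and Vinuesa \cite{CKRV} proved it with $g_h(\e)\ll\e^{-1}$. The alteration method gives the exponents $\frac g{2g+1}-\e$ for $h=2$ \cite{C1} and $\frac g{3g+2}-\e$ for $h=3$ \cite{CKRV}. Later Cilleruelo \cite{C3} obtained
\begin{equation}\label{old}
A(x)\gg x^{\frac g{hg+h-1}}
\end{equation}
for all $h$ and $g$ with a greedy algorithm. Pliego \cite{Pl} reached the same bound for $h=2$ with sequences that are also asymptotic bases of order $3$.

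\smallskip

More is known for $g=1$. Using logarithms of primes, Ruzsa \cite{R} found a Sidon sequence with $A(x)=x^{\sqrt2-1+o(1)}$. Cilleruelo and Tesoro \cite{CT} for $h=3,4$, and Cilleruelo \cite{C2} for all $h$, extended this to the exponent $\sqrt{(h-1)^2+1}-(h-1)$. Observe that Ruzsa's sequence is denser than the $B_2[2]$ sequence given by (\ref{old}).

\smallskip

Our purpose is to go past (\ref{old}) when $g\ge2$. We begin with the two cases that were treated by alteration.

\begin{theorem}\label{allg}
For every $g\ge1$ there are a $B_2[g]$ sequence $A$ and a $B_3[g]$ sequence $A'$ such that
$$A(x)\gg x^{\frac g{2g+3/4}},\qquad A'(x)\gg x^{\frac g{3g+5/3}}.$$
\end{theorem}

So any $g_2(\e)\ge\frac3{16\e}-\frac38$ and any $g_3(\e)\ge\frac5{27\e}-\frac59$ work, in place of $\frac1{4\e}-\frac12$ and $\frac2{9\e}-\frac23$. For the smallest values of $g$ we can do better.

\begin{theorem}\label{smallg}
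Suppose that $g=2$ and $h\ge2$, or that $g=3$ and $h\in\{2,3\}$. Let $c_{h,g}$ be the positive root of
$$c^2+(hg+h-2)c=g.$$
For every $\e>0$ there is a $B_h[g]$ sequence with $A(x)\gg x^{c_{h,g}-\e}$.
\end{theorem}

For $g=1$ this equation gives the exponent of Ruzsa and Cilleruelo, and for $h=2$ its root is $\sqrt{g^2+g}-g$. These are the first values, truncated:
$$\begin{array}{l|ccccc}
(h,g)&(2,2)&(2,3)&(3,2)&(3,3)&(4,2)\\ \hline
\text{from \cite{R} or (\ref{old})}&0.4142&0.4285&0.2500&0.2727&0.1818\\
\text{Theorem \ref{smallg}}&0.4494&0.4641&0.2749&0.2915&0.1961
\end{array}$$

Section 2 contains the tools, and both theorems are proved in Section 3. In the last section we deal with large $g$ and arbitrary $h$.

\begin{theorem}\label{largeg}
For every $h\ge2$ there is a constant $C_h$ with the following property. For every $0<\e<1/2$ there is a $B_h[g]$ sequence with
$$A(x)\gg x^{1/h-\e}\qquad\text{and}\qquad g\le\exp\big(C_h\sqrt{\log(1/\e)}\big).$$
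\end{theorem}

Our digits are discrete logarithms of irreducible polynomials. This idea comes from \cite{R} and \cite{C2}, where random moduli also appear, and Pilatte \cite{Pi} used it over $\F_q[T]$ together with random digits. Unique factorization controls the sums whose addends have similar sizes. For the other sums we perturb the digits at random, in a way that does not damage the first argument. We also use Behrend's spheres \cite{B} and, as in \cite{Vu}, the Sunflower lemma.

\smallskip

Erd\H{o}s conjectured that $g=1$ is enough for every $\e$. We do not prove this, nor even that $g$ can be taken independent of $\e$. We have also been unable to prove Theorem \ref{smallg} for all pairs $(h,g)$. The obstacle is that Lemma \ref{slot} allows only one affine relation.

\section{Digits and discrete logarithms}

Let $q$ be a large prime number. From now on a \emph{prime} is a monic irreducible polynomial of $\F_q[T]$. The number of primes of degree $d$ is between $q^d/(2d)$ and $q^d$.

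We will have distinct primes $P_v$, indexed by integers $v$ that we call \emph{slots}. We write
$$w(v)=\deg P_v,\qquad w(S)=\sum_{v\in S}w(v),\qquad N(t)=\sum_{v\le t}w(v).$$
We denote by $\log_v$ the discrete logarithm modulo $P_v$ with respect to a fixed generator. It is a residue modulo $q^{w(v)}-1$.

A list $(x_v)_{v\le t}$ with $0\le x_v<q^{w(v)}-1$ defines an integer of \emph{level} $t$ as follows. Put $s=\lceil\sqrt{w(v)}\,\rceil$ and write $x_v$ with $s$ digits in base $q^s$. After them put one more digit, equal to $1$ if $v=t$ and to $0$ otherwise. Now read all the digits, slot after slot, in the number system with variable base in which each position of the slot $v$ has base $hq^s$.

We will always have $w(v)\to\infty$, so an integer of level $t$ is at most $q^{(1+o(1))N(t)}$. There are no carries when we add at most $h$ of these integers. Hence \emph{the sum determines the levels of the addends, the sum of their digit vectors and the sum of their $x_v$ in each slot.}

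\begin{lemma}\label{factor}
Let $p_1,\dots,p_k$ be primes, or equal to $1$, with prescribed degrees of sum $D$. If $\sum_e\log_vp_e$ is given for every $v\in S$, then $p_1\cdots p_k$ has at most $q^{\max(0,D-w(S))}$ possible values. Each value determines the $p_e$ up to order.
\end{lemma}

\begin{proof}
The product is monic of degree $D$ and is known modulo $\prod_{v\in S}P_v$.
\end{proof}

The next lemma covers the case in which different polynomials occupy different slots.

\begin{lemma}\label{hall}
Let $\Omega_1,\dots,\Omega_b$ be finite subsets of $\overline\F_q$ with union $\Omega$. Let $d_1,\dots,d_b\ge0$ be integers, and suppose that
$$\sum_{l\in I}d_l\le\Big|\bigcup_{l\in I}\Omega_l\Big|+\Delta\qquad\text{for every }I\subseteq\{1,\dots,b\}.$$
Let $\alpha_{l,\omega},\gamma_{l,\omega},\beta_\omega\in\overline\F_q$ with $\gamma_{l,\omega}\ne0$ and $\beta_\omega\ne0$. Then the system
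$$\prod_{l:\ \omega\in\Omega_l}\big(\alpha_{l,\omega}+\gamma_{l,\omega}f_l(\omega)\big)=\beta_\omega\qquad(\omega\in\Omega)$$
has at most $b^{|\Omega|}q^{\Delta+b^2}$ solutions with $f_l\in\F_q[T]$ and $\deg f_l<d_l$.
\end{lemma}

\begin{proof}
We take the coefficients of the $f_l$ as coordinates over $\overline\F_q$. By B\'ezout's inequality\footnote{The degrees of the irreducible components of the zero set of $m$ polynomials of degree at most $b$ add up to at most $b^m$. An irreducible affine variety over $\overline\F_q$ of dimension $d$ and degree $D$ has at most $Dq^d$ points with coordinates in $\F_q$. See \cite{H} and \cite{LR}.} it is enough to show that every irreducible component $V$ of the solution set has dimension at most $\Delta+b^2$. We use induction on $b$, the case $b=0$ being trivial. Choose a maximal set of coordinates that are algebraically independent on $V$, with at most one from each $f_l$.

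Suppose first that no coordinate of some $f_l$ was chosen. Then all its coefficients are algebraic over the chosen ones, so the projection of $V$ on $f_l$ has dimension at most $b-1$. Each fibre satisfies a system of the same kind with $b-1$ unknowns. Thus $\dim V\le b-1+\Delta+(b-1)^2\le\Delta+b^2$.

Suppose now that a coordinate $c_l$ was chosen from every $f_l$. Let $\overline V$ be the closure of $V$ in $\prod_l\PP^{d_l}$, with homogeneous coordinates $(z_l:f_l)$. Consider the points $\big((u_l:u_l')\big)_l\in(\PP^1)^b$ for which the equations $u_l'c_l=u_lz_l$ have a common solution in $\overline V$. They form a closed set, because $\overline V$ is projective, and a dense set, because the $c_l$ are independent. So every point has this property. In particular $\overline V\cap\{z_1=\cdots=z_b=0\}$ is not empty, and hence has dimension at least $\dim V-b$.

On this intersection the homogenized equations say that each $\omega\in\Omega$ is a root of some $f_l$. The nonzero polynomials of degree less than $d_l$ with $a$ prescribed roots form a projective space of dimension $d_l-1-a$. Therefore
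$$\dim V-b\le\sum_l(d_l-1)-|\Omega|,$$
which gives $\dim V\le\Delta$.
\end{proof}

An equation $\sum\log_vp_e=\beta$ amounts to $w(v)$ equations of this kind, one for each root of $P_v$. For this we write a monic polynomial of degree $d$ as $T^d+f$.

\section{Sequences with a fixed bound for $r_{h,A}(n)$}

Fix $0<c<1/h$. For $v\ge1$ we choose $P_v$ uniformly and independently among the primes of degree $v$, so that $N(t)=t(t+1)/2$. For large $t$, the primes of degree $\lfloor cN(t)\rfloor$ will be called primes of level $t$. To each of them we associate the integer $a_p$ of level $t$ given by
$$x_v(p)\equiv\log_vp+H_v(p)\pmod{q^v-1},\qquad1\le v\le t.$$
The random terms $H_v(p)$ will be chosen in two different ways. We denote the digit vector of $a_p$ by $\bar y(p)$.

\begin{definition}
A collision is a family of distinct multisets of $k\le h$ primes for which the sums $\sum a_p$ are equal. It is short if it consists of two disjoint multisets and $(2k-1)c<1$. A class of collisions is rare if, for some $c'<c$, the expected number of its members with largest level $t$ is $O(q^{c'N(t)})$.
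\end{definition}

The multisets of a collision have the same levels $t=t_1\ge\cdots\ge t_k$. We will always write
$$n=N(t),\qquad\theta_e=N(t_e)/n,\qquad E=c(\theta_1+\cdots+\theta_k).$$
Given $t$, there are $q^{o(n)}$ choices for the other levels, so we can fix them. There are at most $q^{En}$ multisets with these levels.

\begin{lemma}\label{alter}
Suppose that $p\mapsto a_p$ is always injective, and consider finitely many rare classes. For some outcome there is a sequence $A$ of integers $a_p$ with $A(x)\ge x^{c-o(1)}$ that contains no collision of these classes, and in which all the digit vectors of a given level have the same Euclidean length.
\end{lemma}

\begin{proof}
By Markov's inequality and the Borel--Cantelli lemma, almost surely there are $O(t^2q^{c'N(t)})$ such collisions with largest level $t$. At level $t$ the integer $|\bar y(p)|^2$ takes $q^{O(\sqrt t)}$ values. We keep the primes with the most popular value, and then we remove one prime of the largest level from each collision. There remain $q^{(c-o(1))N(t)}$ primes of level $t$. Since $N(t+1)\sim N(t)$, the lemma follows.
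\end{proof}

\begin{proof}[Proof of Theorem \ref{allg}]
Let $h\in\{2,3\}$. We choose $c<1/h$ and $\mu$ such that
\begin{equation}\label{cond1}
\frac{(h-1)c}{2g}<\mu<1-(h-1)c
\end{equation}
and
\begin{equation}\label{cond2}
(g+1)(h-1)c(1-\mu)<(g+c)(1-\mu-c).
\end{equation}
For $p$ of level $t$, let $H_v(p)$ be uniformly distributed if $N(v)>(1-\mu)N(t)$, and zero otherwise. All the choices are independent. The map $p\mapsto a_p$ is injective by Lemma \ref{factor}, since $c<1-\mu$.

First we check that short collisions are rare. Fix two disjoint multisets with the same levels. The equation in the slot $v$ either contains a random term with a bounded nonzero coefficient, or says that $P_v$ divides a nonzero polynomial of degree $O(n)$. These events are independent, so all of them hold with probability at most $q^{-n+o(n)}$. It remains to note that $2kc-1<c$.

Now consider the collisions of $g+1$ pairwise disjoint multisets $X_0,\dots,X_g$ of $h$ primes, and put $\theta=\theta_h$. Lemma \ref{factor}, applied to the slots with $N(v)\le(1-\mu)N(t_h)$, shows that there are none unless
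\begin{equation}\label{far}
E\ge(1-\mu)\theta-o(1).
\end{equation}
Let $Z$ be the set of slots in which some of the levels $t_e$ has a random term. Put $z=w(Z)/n$ and $z_e=w(Z\cap(t_e,t])/n$.

Fix the $P_v$ and $X_0$. Each other $X_i$ must satisfy the equations of the slots outside $Z$. Lemma \ref{hall} applies to them with $\Delta=(z-\sigma)n$, where $\sigma$ is the least of the numbers
$$z\qquad\text{and}\qquad z_e+\theta_e-c(\theta_e+\cdots+\theta_h),\quad1\le e\le h.$$
Since the $X_i$ are disjoint, the equations in $Z$ hold with probability at most $q^{-gzn+o(n)}$. So the expected number of collisions is at most
\begin{equation}\label{expA}
h^{gn}q^{(E-g\sigma+o(1))n}.
\end{equation}

We claim that $\sigma\ge\min\{\mu(1+\theta),\,1-E\}-o(1)$. We omit the terms $o(1)$ while checking it.
\begin{itemize}
\item If $\theta\le1-\mu$, then $z\ge\mu+\mu\theta$. Otherwise $z=1-(1-\mu)\theta\ge1-E$ by (\ref{far}).
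\item If $\theta_e>1-\mu$, then $z_e=1-\theta_e$, and the number with index $e$ is at least $1-E$.
\item If $\theta_e\le1-\mu$, then $e\ge2$ and $z_e\ge\mu$. The number with index $e$ is at least $\mu+\theta_e(1-(h-1)c)\ge\mu(1+\theta)$.
\end{itemize}

As $h\le3$, we have $E-c\le c(h-2+\theta)\le(h-1)c(1+\theta)/2$. By (\ref{cond1}), $E-g\mu(1+\theta)$ is then bounded by a constant smaller than $c$. On the other hand, $E\le(h-1)c+c\theta$ and (\ref{far}) give
$$E\le\frac{(h-1)c(1-\mu)}{1-\mu-c}+o(1).$$
By (\ref{cond2}), $E-g(1-E)$ is also bounded by a constant smaller than $c$ for large $t$. Thus (\ref{expA}) shows that these collisions are rare if $q$ is large enough.

We apply Lemma \ref{alter} to both classes. When $h=3$ the resulting sequence is a Sidon sequence, because $3c<1$. So for both values of $h$ two distinct representations of an integer are disjoint, and we have a $B_h[g]$ sequence.

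Finally we choose the parameters. For $h=2$, $c=\frac{4g}{8g+3}$ and $\mu=\frac2{8g+3}$, inequality (\ref{cond2}) becomes
$$32g^3+36g^2+4g<32g^3+36g^2+7g.$$
For $h=3$, $c=\frac{3g}{9g+5}$ and $\mu=\frac3{9g+5}$, it becomes
$$54g^3+66g^2+12g<54g^3+66g^2+16g.$$
In both cases $\mu=(h-1)c/(2g)<1-(h-1)c$. Hence (\ref{cond1}) and (\ref{cond2}) hold for slightly larger values of $c$ and $\mu$, and the increase in $c$ absorbs the factor $x^{-o(1)}$.
\end{proof}

The price of the previous proof is that the slots with random terms are lost for Lemma \ref{factor}. To avoid this we now take a linear perturbation. Let $\bar y_{<v}(p)$ be the part of $\bar y(p)$ that belongs to the slots before $v$. We define recursively
$$H_v(p)=\langle\bar\lambda_v,\bar y_{<v}(p)\rangle,$$
where the coordinates of the vectors $\bar\lambda_v$ are independent and uniform modulo $q^v-1$. The same $\bar\lambda_v$ is used for all the primes.

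The digits of $a_p$ determine every $\log_vp$, so $p\mapsto a_p$ is injective. By linearity, the multisets of a collision have the same sum of logarithms in every slot $v\le t_k$. Lemma \ref{factor} and the inequality $E\le(h-1)c+c\theta_k$ then give
\begin{equation}\label{Ebound}
\theta_k<E\le\frac{(h-1)c}{1-c}.
\end{equation}

We identify a multiset with its vector of multiplicities.

\begin{lemma}\label{slot}
Let $1\le\rho\le3$ and let $X_0,\dots,X_\rho$ be affinely independent multisets of at most $h$ primes with levels in $[v,t]$. Condition on the choices made in the slots before $v$. Suppose that the vectors $\bar s_i=\sum_{p\in X_i}\bar y_{<v}(p)$ span an affine space of dimension at least $\rho-1$. Then the sums $\sum_{p\in X_i}x_v(p)$ are all equal with probability at most $q^{-\rho v+O(\sqrt t)}$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension and choose $d$ independent differences $\bar s_i-\bar s_0$. They have a nonzero $d\times d$ minor $D$, and $|D|\le q^{O(\sqrt t)}$. Their scalar products with $\bar\lambda_v$ are uniformly distributed on a subgroup of $(\Z/(q^v-1))^d$ of index at most $|D|$. So for each value of $P_v$ the probability is at most $q^{-dv+O(\sqrt t)}$. This settles the case $d=\rho$.

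If $d=\rho-1$, there are integers $b_i$, not all zero, with $|b_i|\le q^{O(\sqrt t)}$, $\sum b_i=0$ and $\sum b_i\bar s_i=0$. The equality of the sums forces
$$\prod_i\prod_{p\in X_i}p^{b_i}\equiv1\pmod{P_v}.$$
The left side is not the constant $1$, because the $X_i$ are affinely independent. So $P_v$ must divide a fixed nonzero polynomial of degree $q^{O(\sqrt t)}$. This has probability at most $q^{-v+O(\sqrt t)}$, which supplies the missing factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallg}]
Let $0<c<c_{h,g}$. Then $c<1/h$ and $(g+1)(h-1)c<(g+c)(1-c)$. By (\ref{Ebound}) there is a constant $c'$ such that, for every collision,
\begin{equation}\label{main}
(g+1)E-g\le c'<c.
\end{equation}
We write $X^v$ for the part of a multiset $X$ of level at least $v$. We expose the slots in increasing order and apply Lemma \ref{slot} to the parts $X_i^v$. For $\rho=1$ its hypothesis on the dimension is automatic, so short collisions are rare, as before.

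\medskip

\noindent\emph{The case $g=3$, $h\le3$.} Consider the collisions of four disjoint multisets of $h$ primes in which digit vectors of the same level have the same length. Once the slots up to $t_h$ are exposed, Lemma \ref{factor} leaves $O(q^{(E+3(E-\theta_h))n})$ candidates.

Let $t_h<v\le t$. Since $h\le3$, either $X_i^v$ or $X_i\setminus X_i^v$ consists of a single prime $p_i$. In a collision, the vectors $\bar s_i$ of the parts $X_i^v$ are then a common translate of the $\bar y(p_i)$ or of the $-\bar y(p_i)$, respectively. So they are four distinct points of a sphere, and they span dimension at least $2$. By Lemma \ref{slot} with $\rho=3$, each candidate is such a collision with probability at most $q^{-3(1-\theta_h)n+o(n)}$.

The expected number is at most $q^{(4E-3+o(1))n}$, and the class is rare by (\ref{main}). We conclude with Lemma \ref{alter}, as in the previous proof.

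\medskip

\noindent\emph{The case $g=2$.} A sequence that is not $B_h[2]$ contains a collision $X_0,X_1,X_2$. Taking $k$ minimal, we see that it is enough to prove the rarity of the collisions with these properties:
\begin{enumerate}
\item[(i)] no prime belongs to all three multisets;
\item[(ii)] for $v>t_k$, the parts $X_0^v,X_1^v,X_2^v$ are not three distinct multisets with equal sums;
\item[(iii)] no short collision can be formed with their primes.
\end{enumerate}

Let $u$ be the largest level for which $X_0^u,X_1^u,X_2^u$ are affinely independent, with $u=0$ if there is none. The \emph{upper part} of $X_i$ consists of its primes of level greater than $u$, and the \emph{lower part} consists of the remaining $j$ primes. The upper parts are collinear. We number the multisets so that the upper part of $X_1$ either equals that of $X_0$ or lies strictly between the other two. By (i), $X_0^t\ne X_2^t$.

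Put $\theta=N(u)/n$, $\xi=(k-j)c$ and $\eta=jc$. Split $E=E'+E''$ into the contributions of the upper and lower parts, so that $E'\le\xi$ and $E''\le\eta\theta$.

There are at most $q^{2En}$ choices for $X_0$ and $X_2$. In the strictly between case, (i) implies that every prime in their upper parts has multiplicity at least $2$, and there are only $O(q^{(2E-E')n})$ choices. If $u=0$ we are in this case with $E'=E$. Lemma \ref{slot} with $\rho=1$ then bounds the expectation by $q^{(E-1+o(1))n}$, which is enough.

Let $u>0$. Given $X_0$ and $X_2$, the upper part of $X_1$ has $O(1)$ possibilities. Once the slots up to $t_k$ are exposed, its lower part has $O(q^{\max(0,E''-\theta_k)n})$ possibilities. For $t_k<v\le u$ we use Lemma \ref{slot} with $\rho=2$, which is allowed because the three vectors $\bar s_i$ are not all equal, by (ii). In the other slots we use it with $\rho=1$ for $X_0$ and $X_2$. The expected number is at most $q^{(\Psi+o(1))n}$, where
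$$\Psi=2E-1+\max(E'',\theta_k)-\theta,$$
and $E'$ may be subtracted from $\Psi$ in the strictly between case.

If $u=t$, then $\Psi=3E-2\le c'$ by (\ref{Ebound}) and (\ref{main}). So suppose that $0<u<t$, whence $j\le h-1$, and let
$$\Phi=2\xi+3\eta\theta-1-\theta.$$
As a function of $\theta$ it is linear, and its values at $0$ and $1$ are at most $2\xi-1$ and $(3h-1)c-2$. Since $(3h-2)c<2$, we see that $\Phi$ is bounded by a constant smaller than $c$ whenever $\xi\le1/2$.

If the upper parts of $X_0$ and $X_1$ are equal, their lower parts collide. Then $E''>\theta_k$ by (\ref{Ebound}), so $\Psi\le\Phi$. By (iii) we have $(2j-1)c\ge1$, so $\eta>1/2$ and $\xi<1/2$.

In the strictly between case, $\max(E'',\theta_k)\le\min(E,\theta)$ gives
$$\Psi-E'\le\min\{\Phi,\ \xi+2\eta-1\}.$$
If $\xi>1/2$, the second quantity is less than $2hc-3/2$. This is less than $c$, because $c<2/(3h-2)$ and $h\ge2$.

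So the class is rare, and Lemma \ref{alter} finishes the proof.
\end{proof}

\section{A probabilistic proof of Theorem \ref{largeg}}

In the last section, $g$ was essentially the number of parameters of a sum divided by the saving due to each new representation. Here an integer will be built from primes of many different sizes. If the levels of the addends are close, the large primes will be controlled by Lemma \ref{factor}, and few parameters will be left for the probabilistic argument.

In this section $C$ denotes constants that depend only on $h$. Let $R$ be large in terms of $h$, and put
$$K=3\cdot4^R,\qquad L_j=K^j,\qquad b=h(10R+11).$$
We take $q$ large in terms of $R$, and $t_0$ large in terms of $q$. For $v\ge0$ we fix a prime $P_v$ of degree
$$w(v)=\big\lfloor2L_{R+1}\,2^{v/L_{R+1}}\big\rfloor.$$
These degrees are distinct. It is convenient to allow also negative slots, which have $w(v)=0$ and no digits.

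\bigskip

\noindent\emph{The blocks.} We distribute the slots among \emph{blocks}, in a way that depends on a real time $t$. For $0\le j\le R$ we have blocks $G_{j,m}$ ($m\in\Z$) and $B_j$, of \emph{rank} $j$. There is also a block $G_\infty$ of rank $R+1$. The \emph{parent} of $G_{j,m}$ is $G_{j+1,\lfloor m/K\rfloor}$ if $j<R$, and $G_\infty$ if $j=R$.

We regard $I_{j,m}=[mL_j,(m+1)L_j)$ both as a set of slots and as an interval of time, which we call a \emph{round} of rank $j$. Each round is divided into three equal half-open \emph{periods}. The slot $v$ is created at time $v$ and given to $G_{0,v}$.

A period of rank $j$ may be occupied by a \emph{move} $(W,Y,Y')$ of rank $j$, which transfers a set $W$ of slots from the block $Y$ to the block $Y'$. One of the two blocks has rank $j$. The other has larger rank and is called the \emph{host}. The moves are given by three rules.
\begin{enumerate}
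\item The first period of $I_{j,m+8}$ is occupied by the move of the slots $I_{j,m}$ from $G_{j,m}$ to its parent.
\item A move $(W,Y,Y')$ of rank $j\ge1$ lasts $K/3$ rounds of rank $j-1$, and does nothing in the first and the last of them. We split $W$ into $K/3-2$ nearly equal parts, one for each other round. In the round of the part $W'$, the second period is occupied by $(W',Y,B_{j-1})$ and the third by $(W',B_{j-1},Y')$. These moves, and those that they generate, \emph{descend} from $(W,Y,Y')$.
\item A move of rank $0$ is done at once, at the midpoint of its period.
\end{enumerate}
A block is \emph{written} on a slot $v$ at a given time if it owns $v$, or if it is the host of a move in progress with $v\in W$.

\begin{lemma}\label{blocks}
The rules are consistent and have the following properties.
\begin{enumerate}
\item[(a)] If $Y$ is written on $v$, the owner of $v$ is $Y$ or has smaller rank.
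\item[(b)] In the rounds $I_{j,m+2},\dots,I_{j,m+7}$ the block $G_{j,m}$ is \emph{at rest}: it owns exactly $I_{j,m}$, and neither it nor its slots take part in any move.
\item[(c)] Before time $(m+8)L_j$, the slots of $I_{j,m}$ belong only to blocks of rank at most $j$. From time $(m+2)L_j$ on, they belong to no $G_{j',m'}$ with $j'<j$.
\item[(d)] At any time $t$ there are at most $10$ nonempty blocks of each rank, and $G_\infty$ owns all the slots $v\le t-9L_R$. For $j\le R$, the blocks of rank at most $j$ own at most $L_{j+1}$ slots.
\end{enumerate}
\end{lemma}

\begin{proof}
During a move of rank $j$, each slot of $W$ belongs to $Y$, to $Y'$ or to some $B_{j'}$ with $j'<j$. This gives (a). All the children of $G_{j,m}$ have been emptied into it by time $(m+1)L_j+8L_{j-1}\le(m+2)L_j$. Its own move begins at time $(m+8)L_j$, and the move of its parent begins after that one has ended. This gives the consistency, (b) and (c).

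The block $G_{j,m}$ is empty outside nine consecutive rounds. Since $K/3-2\ge K/4$, downward induction shows that a move of rank $j$ has $|W|\le4^{R-j}L_j\le L_{j+1}/3$. This also bounds the size of $B_j$, and (d) follows.
\end{proof}

We say that $G_{j,m}$ is \emph{parked} in the rounds $I_{j,m+4},I_{j,m+5},I_{j,m+6}$, and that it is the \emph{carrier} of rank $j$ in the round $I_{j,m+5}$.

\bigskip

\noindent\emph{The sequence.} Our levels are the multiples $t\ge t_0$ of $K$. A \emph{family} $\bar p=(p_Y)$ of level $t$ assigns a polynomial to each block $Y$. If $Y$ owns at time $t$ a nonempty set $S$, then $p_Y$ is a prime of degree $\lfloor w(S)/h\rfloor$, different from all the $P_v$. Otherwise $p_Y=1$. Let $\pi_j(\bar p)$ be the part of $\bar p$ indexed by the blocks of rank at most $j+3$ that are not parked at time $t$.

Take independent random variables $H_v(t,j,\pi)$, uniform modulo $q^{w(v)}-1$. We associate to $\bar p$ the integer of level $t$ given by
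$$x_v\equiv\sum_{Y\text{ written on }v}\log_vp_Y\ +\ H_v\big(t,j,\pi_j(\bar p)\big),$$
where the last term is present only if $v$ belongs to the carrier of rank $j$ at time $t$. Let $A$ be the set of these integers.

We will prove that, for some outcome, every integer is the sum associated to at most $g=e^{CR}$ ordered $h$-tuples of families. Let us see that this is enough. It implies that $A$ is a $B_h[g]$ sequence and that each element of $A$ comes from at most $g$ families. There are $q^{(1/h-o(1))N(t)}$ families of level $t$, and $N(t+K)/N(t)\to2^{K^{-R}}$. Hence $A(x)\gg x^{1/h-K^{-R}}$. As $K^{-R}\le4^{-R^2}$, we can take $R\le C\sqrt{\log(1/\e)}$.

\bigskip

\noindent\emph{Groups of addends.} Fix a sum, and so the levels of its addends. We split the levels into groups at every gap of length at least $(h+2)L_{R+1}$. We determine the groups from the highest to the lowest, subtracting each one in turn. So it is enough to bound by $e^{CR}$ the number of choices $\bar p_1,\dots,\bar p_k$ for one group $t_1\ge\cdots\ge t_k$.

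If $k<h$ we ignore from now on the slots $v\le t_k-(h+2)L_{R+1}$. The lower groups do not touch the other slots. The ignored slots belong to $G_\infty$ and have less than $1/h$ of its weight. Thus, if $S_e(Y)$ is the set of slots, not ignored, that $Y$ owns at time $t_e$, we always have
\begin{equation}\label{deg}
\deg p_{e,Y}\le w(S_e(Y))/k.
\end{equation}
Put $w_1=w(t_1)$. By Lemma \ref{blocks}(d), a slot owned at some time $t_e$ by a block other than $G_\infty$ has weight between $w_1/C$ and $w_1$.

Suppose that a block owns the same slots at all the times $t_e$, and that all the other contributions to these slots are known. By (\ref{deg}) and Lemma \ref{factor}, each of its primes has then at most $h$ possibilities. There are at most $b$ primes in all, so any succession of steps of this kind has at most $h^b$ outcomes.

Let $\delta=t_1-t_k$. If $\delta=0$, we find in this way the primes of the blocks that are not parked, by decreasing rank, using Lemma \ref{blocks}(a). Then the random terms are known, and we find the primes of the parked blocks. This gives at most $h^b$ choices.

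So we assume that $\delta\ge K$. Let $i$ be the largest integer with $i\le R+1$ and $L_{i-1}\le\delta$. Thus $i\ge2$, and $\delta<L_i$ if $i\le R$. We call a block \emph{spoiled} if it has rank at least $i$ and is a carrier at some time $t_e$. A spoiled block is parked at all the times $t_e$.

\begin{lemma}\label{window}
Let $i<j\le R$. At most one block $X$ of rank greater than $j$ changes its slots during $[t_k,t_1]$. If $X$ exists, this interval lies in the period of a move $(W,Y,Y')$ of rank $j$ with host $X$, and throughout the interval the following holds.
\begin{enumerate}
\item[(a)] The union of $W$ and the slots of $X$ is constant, and so is the set of slots on which $X$ is written.
\item[(b)] If another block of rank greater than $j$ is written on a slot owned by $X$, or by a block of rank at most $j$, then its rank is greater than that of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
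A move of rank less than $j$ whose host has rank greater than $j$ descends from a move of rank $j$ with the same host. So a change of $X$ happens inside the period of such a move, at distance more than $L_{j-1}>\delta$ from its ends. This proves the first assertions. It also gives (a), since the moves of rank at least $j$ in progress do not change during that period.

For the slots of $X$, (b) is Lemma \ref{blocks}(a). Otherwise the other block $X'$ is the host of a move $\tau$, necessarily of rank greater than $j$. The slot is then in some $B_{j'}$ with $j'\le j$, so the move of rank $j$ in progress descends from $\tau$. Hence its host $X\ne X'$ has rank at most that of $\tau$, which is less than that of $X'$.
\end{proof}

\begin{lemma}\label{complete}
Given the sum and the list $(\pi_{i-2}(\bar p_e))_{e\le k}$, there are at most $h^b$ choices for $\bar p_1,\dots,\bar p_k$.
\end{lemma}

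\begin{proof}
We know the primes of the blocks of rank at most $i+1$ that are not parked. We go through the unspoiled blocks of rank greater than $i+1$ by decreasing rank. Those that do not change are found as above.

If Lemma \ref{window} with $j=i+1$ gives a block $X$, we use for it the set $S_e(X)\cup W$, which does not depend on $e$. On this set there is no random term, and no parked block of rank at most $i+1$ is written. The other blocks of rank greater than $i+1$ written there have already been found, by part (b). So Lemma \ref{factor} applies to $X$ too.

Now all the random terms are known. The missing primes belong to parked blocks, which are written only on their own slots. We go through these blocks by decreasing rank. If $G_{j,m}$ is parked at all the times $t_e$, no other block is written on its slots. Otherwise its missing primes have total degree at most $(1-1/h)w(I_{j,m})$. The other unknown contributions come from parked blocks of smaller rank. These cover at most $4hL_{j-1}$ slots, of total weight less than $w(I_{j,m})/h$, and we apply Lemma \ref{factor} to the remaining slots.
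\end{proof}

\begin{proposition}\label{random}
With positive probability, for every group with $\delta>0$ and every sum, the list $(\pi_{i-2}(\bar p_e))_{e\le k}$ takes at most $Ch^bK^{10h}$ values.
\end{proposition}

\begin{proof}
\emph{First we reduce the problem to a system with few parameters.} Call a block \emph{small} if it is unspoiled and has rank at most $i+2$. Let $U$ be the set of slots owned by a small block at some time $t_e$. By Lemma \ref{blocks}(d), or by $N(t_1)\le2L_{R+1}w_1$ if $G_\infty$ is small,
$$w(U)\le hL_{i+3}w_1.$$
Let $X$ be the block given by Lemma \ref{window} with $j=i+2$, if there is one. We find the primes of the unspoiled blocks of rank greater than that of $X$, or greater than $i+2$ if there is no $X$. There are at most $h^b$ outcomes. We fix one and subtract it. By Lemma \ref{window}(b), the only contributions left on $U$ come from $X$, from the small blocks and from the random terms of the carriers of rank less than $i$.

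Put $S=\bigcap_eS_e(X)$ and $Q=\prod_{v\in S}P_v$. The set $S$ is disjoint from $U$, and only $X$ still contributes to it. Also $S_e(X)\setminus S\subseteq U$. Hence $\prod_ep_{e,X}=\Pi+Qf$, where $\Pi$ is fixed and, by (\ref{deg}),
\begin{equation}\label{virtual}
\deg f<d_X:=\max\Big(0,\sum_e\deg p_{e,X}-w(S)\Big)\le\frac1k\sum_ew(S_e(X)\setminus S).
\end{equation}
For each $v\in U$ we get an equation
\begin{equation}\label{system}
\log_v(\Pi+Qf)+\sum_e\ \sum_{\substack{Y\text{ small and written}\\ \text{on }v\text{ at time }t_e}}\log_vp_{e,Y}+(\text{random terms})=\beta_v.
\end{equation}
The first term is omitted if $X$ is not written on $v$. Here we have used Lemma \ref{window}(a). The point is that the system depends on $\Pi$ only modulo $\prod_{v\in U}P_v$.

\medskip

\emph{Next we select independent solutions.} Each solution has $2k$ \emph{keys} $(t_e,j,\pi_j(\bar p_e))$, one in each position $(e,j)$ with $j\in\{i-2,i-1\}$. The keys involve only small blocks.

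Let $M\ge2$, and suppose that there are more than $CM^{2h}$ solutions with distinct lists. We apply the Sunflower lemma\footnote{\textbf{Sunflower lemma} \cite{ERa}. Among more than $s!\,m^s$ distinct sets of size at most $s$ there are $m$ whose pairwise intersections all coincide.} to their sets of keys, and then the pigeonhole principle. We obtain $M$ solutions in which every position is of one of two kinds. It is \emph{fixed} if its key is the same in all the solutions. It is \emph{free} if its key in each solution occurs in no other solution.

Let $J$ be the set of $e$ such that $(e,i-2)$ is free. It is not empty, and $(e,i-1)$ is also free for $e\in J$. Let $Z$ be the set of slots of the carriers of rank at most $i-3$ at the times $t_e$. Let $F$ be the set of slots outside $Z$ that belong, for some free position $(e,j)$, to the carrier of rank $j$ at time $t_e$.

We regard the following as \emph{data}:
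\begin{itemize}
\item the set of free positions and the residue of $\Pi$;
\item the primes in $\pi_{i-2}(\bar p_e)$ for $e\notin J$;
\item the $\beta_v$, after moving to the right side the random terms with fixed keys.
\end{itemize}
There are at most $4^hq^{3w(U)}$ choices for the data. The \emph{unknowns} are $f$ and the remaining primes of the small blocks.

For $v\in U$, let $k\ell(v)$ be the number of $e$ such that the owner of $v$ at time $t_e$ is $X$, or is a small block whose prime $p_{e,Y}$ is an unknown. Thus $\ell(v)\le1$. By (\ref{deg}) and (\ref{virtual}), any set of unknowns has at most $\sum\ell(v)w(v)$ free coefficients, where the sum runs over the slots of $U$ on which they are written. The equations outside $F\cup Z$ have no random terms left. By Lemma \ref{hall} they have at most
\begin{equation}\label{cand}
(b+1)^{w(U)}q^{\Delta+(b+1)^2}\quad\text{solutions, where}\quad\Delta=\sum_{v\in F\cup Z}\ell(v)w(v).
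\end{equation}
We call these solutions \emph{candidates}.

\medskip

\emph{Now we show that $\Delta$ is smaller than $w(F)$.} We claim that there are $e\in J$, $j\in\{i-2,i-1\}$ and $e'$ such that $e'$ does not contribute to $\ell(v)$ for at least half of the slots $v$ of the carrier of rank $j$ at time $t_e$.

If $J=\{1,\dots,k\}$, take $e=1$, $j=i-2$ and $e'=k$. The slots of the carrier are at least $t_1-6L_{i-2}>t_k$, so they do not exist at time $t_k$.

Otherwise there are $e\in J$ and $e'\notin J$ with $D=|t_e-t_{e'}|\ge\delta/2$. Take $j=i-1$ if $D\ge2L_{i-1}$, and $j=i-2$ if not. Then $D\ge2L_j$, and $D<2L_{j'}$ for $j<j'\le R$. Let $G_{j,m}$ be the carrier at time $t_e$, and look at its slots at time $t_{e'}$.
\begin{itemize}
\item The block $G_{j,m}$ is not parked, since $D\ge2L_j$.
\item The slots are not in a parked block $G_{j',m'}$ with $j'>j$. That would give $t_{e'}\ge(m'+4)L_{j'}$, while $t_e<(m'+2)L_{j'}$ by Lemma \ref{blocks}(c).
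\item The parked blocks of rank less than $j$ cover at most $4L_{j-1}\le L_j/2$ slots.
\end{itemize}
Each remaining slot either does not exist yet or belongs to a block that is not parked. The rank of this block is at most $i$, by Lemma \ref{blocks}(c) if $i\le R$ and trivially if $i=R+1$. So its prime is part of the data. This proves the claim.

It follows that $\Delta\le w(F)+w(Z)-\sigma$, with $\sigma=L_{i-2}w_1/C$. Since $K$ is large, $w(Z)\le2hL_{i-3}w_1\le\sigma/4$. Note also that $w(U)\le CK^5\sigma$.

\medskip

\emph{Finally we estimate the probability.} Fix the data, and $M$ candidates such that no free key of one occurs in another. We must impose (\ref{system}) for each candidate and each $v\in F$. Each of these equations contains a variable $H_v$ that appears in no other, with a coefficient between $1$ and $h$. So all of them hold with probability at most $\big((2h)^{|F|}q^{-w(F)}\big)^M$.

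By (\ref{cand}), the probability that the group has such $M$ solutions for some sum is at most
$$4^hq^{3w(U)}\Big((b+1)^{w(U)}(2h)^{|F|}q^{(b+1)^2-3\sigma/4}\Big)^M\le4^hq^{3w(U)-M\sigma/4}.$$
Here we have used that $(b+1)^{w(U)}\le q^{\sigma/4}$ because $q$ is large. We have also used that $(2h)^{|F|}q^{(b+1)^2}\le q^{\sigma/4}$ because $|F|\le2hL_R$ and $t_0$ is large.

For a suitable $M\le CK^5$, the bound is at most $4^hq^{-w(t_1)/C}$. The number of groups with a given $t_1$ is bounded in terms of $h$ and $R$. So these probabilities add up to less than $1$ when $t_0$ is large.
\end{proof}

By Lemma \ref{complete} and Proposition \ref{random}, each group has at most $Ch^{2b}K^{10h}\le e^{CR}$ choices. There are at most $h$ groups, and Theorem \ref{largeg} follows.

\begin{thebibliography}{99}

\bibitem{B} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

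\bibitem{C1} J. Cilleruelo, Probabilistic constructions of $B_2[g]$ sequences, Acta Math. Sinica 26 (2010), 1309--1314.

\bibitem{C2} J. Cilleruelo, Infinite Sidon sequences, Adv. Math. 255 (2014), 474--486.

\bibitem{C3} J. Cilleruelo, A greedy algorithm for $B_h[g]$ sequences, arXiv:1601.00928.

\bibitem{CKRV} J. Cilleruelo, S. Z. Kiss, I. Z. Ruzsa and C. Vinuesa, Generalization of a theorem of Erd\H{o}s and R\'enyi on Sidon sequences, Random Structures Algorithms 37 (2010), 455--464.

\bibitem{CT} J. Cilleruelo and R. Tesoro, Dense infinite $B_h$ sequences, Publ. Mat. 59 (2015), 55--73.

\bibitem{ERa} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, J. London Math. Soc. 35 (1960), 85--90.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, Additive properties of random sequences of positive integers, Acta Arith. 6 (1960), 83--110.

\bibitem{H} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, Theoret. Comput. Sci. 24 (1983), 239--277.

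\bibitem{LR} G. Lachaud and R. Rolland, On the number of points of algebraic sets over finite fields, J. Pure Appl. Algebra 219 (2015), 5117--5136.

\bibitem{Pi} C. Pilatte, A solution to the Erd\H{o}s--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order 3, arXiv:2303.09659.

\bibitem{Pl} J. Pliego, On the Erd\H{o}s--Tur\'an conjecture and the growth of $B_2[g]$ sequences, arXiv:2405.04154.

\bibitem{R} I. Z. Ruzsa, An infinite Sidon sequence, J. Number Theory 68 (1998), 63--71.

\bibitem{Vu} V. H. Vu, On a refinement of Waring's problem, Duke Math. J. 105 (2000), 107--134.

\end{thebibliography}

\end{document}
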